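\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\QFI}{\mathrm{QFI}}
\newcommand{\Q}{\mathrm{Q}^{(2)}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Limits of quantum-enhanced interferometry with arbitrarily driven Markovian light sources}
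\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Driven few-level emitters can produce long streams of entangled photons. Which level structures make these photons useful for interferometry, when the drive is arbitrary, has been known only in special cases. In this work, we study this question for two identical Markovian sources feeding a Mach-Zehnder interferometer. First, we prove that if the output jump operator has rank one, the quantum Fisher information (QFI) is at most $144$ times the mean photon number per source. The bound holds for any number of dark states, any drive, any additional Markovian dissipation and any postselection on the source. It establishes, in a stronger form, the shot-noise scaling that Abbasgholinejad \emph{et al.} observed numerically and left open. We then give a necessary and sufficient algebraic condition on a fixed jump operator $L$ for the QFI to grow as the square of the emission time $T$. For lowering operators the condition is $\rank L-\rank L^2\geq2$. Whenever the condition fails, the QFI is $O(T^{2-\eta})$ for some $\eta>0$. Finally, we construct $2n$-level sources that fail the condition and still reach a QFI of order $T^{2-1/n}$. Shot-noise and Heisenberg scaling are therefore not the only possibilities.
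\end{abstract}

\maketitle

\section{Introduction}
Quantum correlations between photons can improve the precision of a phase measurement \cite{Giovannetti,Demkowicz}. With $N$ photons of laser light, the quantum Fisher information (QFI) of a Mach-Zehnder interferometer (MZI) is proportional to $N$, which is the standard quantum limit. Squeezed light \cite{Caves}, twin Fock states \cite{Holland} and superradiant light \cite{Paulisch} all do better, and can reach the Heisenberg scaling $N^2$. In these examples, the source has to store a number of excitations that grows with $N$. An attractive alternative is to drive a fixed few-level system for a long time $T$, so that it emits $N\sim T$ photons one after another.

Abbasgholinejad, Malz, Asenjo-Garcia and Trivedi \cite{AMAT} developed a theory of interferometry with such sources. They expressed the QFI through two-time correlation functions of the source. They proved that it is $O(T)$ when the source forgets its initial state exponentially fast, and showed that a four-level $\pi$ system reaches $T^2$. Wolff, Malz and Trivedi \cite{WMT} then proved that a fixed dissipator is exponentially contractive under every drive, at a rate independent of the drive, if and only if its jump operators have no two nonzero orthogonal invariant subspaces. Together, these results settle the case in which no drive can protect a memory in the source.

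However, they give no upper bound once a memory can be protected, and one dark state is enough for this. A source with jump operator $\ket{g}\bra{e}$ and dark states can emit GHZ-like light with correlations of unlimited range. Numerical optimization with up to two dark states nevertheless found only linear growth of the QFI \cite{AMAT}. That work explained the observation heuristically, and posed the rigorous limits set by the level structure as an open problem. Results on estimating a parameter \emph{of} an open system, such as the criteria for Heisenberg scaling in Refs.~\cite{DCS,Zhou} or the use of dark states in Ref.~\cite{Mattes}, concern a different task.

In this paper, we treat sources that retain memory. We first prove that a source with a single emission path is limited to shot-noise scaling, with a universal constant (Theorem~\ref{thm:rankone}). We then determine exactly which jump operators allow Heisenberg scaling (Theorem~\ref{thm:criterion}). Both upper bounds come from one idea. Instead of asking whether the source forgets its past, we compare the phase signal carried by its memory with the rate at which emission erases that memory. Finally, we show that the optimal QFI can grow with an exponent strictly between $1$ and $2$ (Theorem~\ref{thm:intermediate}). Complete proofs are in the appendices.

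\section{QFI for driven light sources}
\subsection{Setup}
We use the identical-source model of Ref.~\cite{AMAT}. Each input port of the MZI is fed by an independent copy of a $D$-level source with Lindbladian
\begin{equation}
\cL(t)=-i[H(t),\cdot]+\mathcal{D}_{L}+\sum_\nu\mathcal{D}_{J_\nu},
\end{equation}
where $\mathcal{D}_L(X)=LXL^\dagger-\{L^\dagger L,X\}/2$. The operator $L$ couples the source to its port, and the optional operators $J_\nu$ describe unmonitored channels. The Hamiltonian is integrable on $[0,T]$, with no restriction on its strength or speed. We write $\cE(t,s)$ for the evolution channel and $\rho(t)=\cE(t,0)(\rho_0)$ for the state of the source.

At time $T$, each source is postselected on a measurement operator $0\preceq E\preceq I$, which succeeds with probability $p=\Tr(E\rho(T))>0$. The choice $E=I$ means no postselection. Set $\cP(t)=\cE^\dagger(T,t)(E)$. The output field obeys $[a_t,a_s^\dagger]=\delta(t-s)$, and after absorbing a constant phase into $a_t$, its correlators for $t\geq s$ are \cite{AMAT}
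\begin{align}
C^{(g)}(t,s)&=\ev{a_t^\dagger a_s}=\tfrac1p\Tr\big[L^\dagger\cP(t)\,\cE(t,s)(L\rho(s))\big],\nonumber\\
C^{(\chi)}(t,s)&=\ev{a_ta_s}=\tfrac1p\Tr\big[\cP(t)L\,\cE(t,s)(L\rho(s))\big].
\label{eq:corr}
\end{align}
The mean photon number per source is $\bar N=\int_0^TC^{(g)}(t,t)dt$.

The MZI acts on the two fields $a_t,b_t$ as $e^{-i\varphi G}$, with
\begin{equation}
G=i\int_0^T(a_t^\dagger b_t-b_t^\dagger a_t)\,dt .
\end{equation}
For independent inputs $A$ and $B$, normal ordering gives
\begin{align}
\ev{G^2}={}&2\re\iint\Big(C_A^{(g)}C_B^{(g)*}-C_A^{(\chi)}C_B^{(\chi)*}\Big)dt\,ds\nonumber\\
&+\bar N_A+\bar N_B ,\label{eq:G2}
\end{align}
where both integrals run over $[0,T]$. For identical inputs $\ev{G}=0$, and therefore \cite{Braunstein,AMAT}
\begin{align}
\QFI&\leq4\ev{G^2}=8\big(\Q+\bar N\big),\label{eq:QFI}\\
\Q&=\iint\Big(|C^{(g)}|^2-|C^{(\chi)}|^2\Big)dt\,ds .\nonumber
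\end{align}
Equality holds when the emitted state is pure. This is the case if there are no $J_\nu$, and both $\rho_0$ and $E$ are rank-one projectors. Coherent light has $\Q=0$ and $\QFI=8\bar N$.

\subsection{Sources with a single emission path}
We say that a source has a single emission path if $L$ has rank one. This includes $L=\sqrt\gamma\ket{g}\bra{e}$ with any number of dark states, and every $\Lambda$ or V system whose two transitions emit collectively into the port.

\begin{theorem}\label{thm:rankone}
Let all jump operators be bounded measurable functions of time, and suppose that $\rank L(t)\leq1$ for all $t$. Then, for every $D$, $T$, $H(t)$, $J_\nu(t)$, $\rho_0$ and $E$ with $p>0$,
\begin{equation}
\Q\leq17\bar N\quad\text{and}\quad\QFI\leq144\bar N .
\end{equation}
If $\norm{L(t)}^2\leq\gamma$, then also $\bar N\leq[\gamma T+\ln(1/p)]/\ln2$.
\end{theorem}

This proves the linear scaling suggested in Ref.~\cite{AMAT}, and it does so without that work's assumption that $p$ stays bounded away from zero. Even an exponentially unlikely postselection leaves the QFI linear in $T$. The theorem also limits the prefactor: at equal photon number, such sources improve on the QFI of coherent light by at most a factor of $18$. A single photon in each port gives $\QFI=16\bar N$, so the best possible constant lies between $16$ and $144$.

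The mechanism is as follows. Choose the phase reference at each time so that the mean field is real, and consider the out-of-phase quadrature $q_t=i(a_t^\dagger-a_t)$. Large fluctuations of $q_t$ in a long temporal mode require the source to remember what it emitted earlier. Since each emission leaves the source in the same state, a memory that affects $q_t$ is erased at a rate at least equal to the square of its effect. Integrating this inequality shows that the variance of the quadrature in \emph{any} temporal mode is at most nine times that of vacuum (Appendix~\ref{app:rankone}).

A dark state can still make the in-phase quadrature macroscopically uncertain. However, for real mean fields the generator can be written as
\begin{equation}
G=\int_0^T\big(q^A_tb_t-q^B_ta_t\big)dt ,
\end{equation}
so every term contains an out-of-phase quadrature. This gives $\ev{G^2}\leq36\bar N$.

The argument uses that the two sources are identical, so that the same phase reference works for both. This assumption cannot be dropped. If one of two dark-state sources is given an extra phase shift of $\pi/2$, the QFI can grow as $T^2$ (Appendix~\ref{app:sufficient}).

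\subsection{Jump operator and Heisenberg scaling}
We next consider a time-independent $L$ of arbitrary rank, with no unmonitored channels. As in Ref.~\cite{AMAT}, the postselection must succeed with probability at least a constant $p_0$. We fix any $0<p_0<1/4$, and denote by $\QFI^*(T)$ the supremum of the QFI over all $H(t)$, $\rho_0$ and $E$ with $p\geq p_0$. The relevant property of $L$ is the following.

\medskip
\noindent\emph{Condition (H).} There are orthogonal subspaces $V_1\perp V_2$ with $LV_j\subseteq V_j$, and unit vectors $\ket{v_j}\in V_j$, such that
\begin{equation}
\im\big(\bra{v_1}L\ket{v_1}^*\,\bra{v_2}L\ket{v_2}\big)\neq0 .
\end{equation}

\begin{theorem}\label{thm:criterion}
(a) If $L$ satisfies (H), then $\QFI^*(T)=\Theta(T^2)$. This scaling is reached with a constant Hamiltonian and pure initial and final states, none of which depends on $T$.

(b) If $L$ does not satisfy (H), there are $\eta>0$ and $C$, depending only on $L$, such that $\QFI^*(T)\leq Cp_0^{-2}T^{2-\eta}$ for all $T\geq1$.
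\end{theorem}

Two orthogonal invariant subspaces are what a drive needs to protect one bit \cite{WMT}. Condition (H) adds that the two values of this bit must be able to radiate fields that are neither in phase nor in antiphase. Part (a) extends the $\pi$-level construction of Ref.~\cite{AMAT}. Part (b) shows that no other strategy reaches Heisenberg scaling, including strong, fast or $T$-dependent drives. Both parts are proved in Appendix~\ref{app:criterion}.

The jump operators of spontaneous emission lower the excitation number and are therefore nilpotent. For them, the condition reduces to counting.

\begin{corollary}\label{cor:nil}
A nilpotent $L$ satisfies (H) if and only if $\rank L-\rank L^2\geq2$.
\end{corollary}

The difference of ranks counts the Jordan blocks of size at least two, which are the independent decay cascades. A single cascade of any length, with any number of dark states, is thus unable to reach $T^2$, while two cascades always suffice. For example, the collective decay operator of $M$ two-level emitters has one cascade for each multiplet of nonzero total spin. With full control of the emitters, it allows Heisenberg scaling in $T$ exactly when $M\geq3$.

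\subsection{Sources with intermediate scaling}
All the examples in Ref.~\cite{AMAT} scale either as $T$ or as $T^2$. One might therefore expect the bound in Theorem~\ref{thm:criterion}(b) to hold with $\eta=1$. This is not the case.

For $n\geq2$, take a $2n$-level system with orthonormal basis $\ket{0,k},\ket{1,k}$, where $0\leq k<n$. Define a second, nonorthogonal basis by
\begin{align}
\ket{x_k}&=\ket{0,k}+\delta_{k,1}\ket{1,0},\nonumber\\
\ket{y_k}&=\ket{1,k}-\delta_{k,1}\ket{0,0}.
\end{align}
With $\ket{x_{-1}}=\ket{y_{-1}}=0$, let
\begin{equation}\label{eq:Ln}
L_n\ket{x_k}=\ket{x_{k-1}},\quad L_n\ket{y_k}=\ket{y_k}+\ket{y_{k-1}} .
\end{equation}

\begin{theorem}\label{thm:intermediate}
The operator $L_n$ does not satisfy (H). There are $c,C,\eta>0$ such that, for all large $T$,
\begin{equation}
cT^{2-1/n}\leq\QFI^*(T)\leq CT^{2-\eta}.
\end{equation}
\end{theorem}

In particular, a four-level source can reach $T^{3/2}$ while being unable to reach $T^2$. The only bit that $L_n$ can store perfectly is encoded in $\ket{x_0}$ and $\ket{y_0}$. It carries no phase signal, because $\ket{x_0}$ is dark. However, $L_n$ has two orthogonal \emph{approximate} eigenvectors, with eigenvalues $i\varepsilon$ and $1-i\varepsilon$ and errors of order $\varepsilon^n$. A suitable constant Hamiltonian keeps them stable for a time of order $\varepsilon^{-2n}$. Choosing $\varepsilon\sim T^{-1/2n}$ gives a QFI of order $\varepsilon^2T^2=T^{2-1/n}$ (Appendix~\ref{app:intermediate}).

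\section{Conclusion}
We have bounded the interferometric QFI of identical Markovian sources under arbitrary driving, without assuming that the sources forget their past. A single emission path gives at most a universal constant-factor gain over coherent light. For a general fixed jump operator, Heisenberg scaling in the emission time is possible exactly when condition (H) holds. Otherwise the exponent is bounded away from $2$, although it can exceed $1$.

Several questions remain. We have not found the optimal constant in Theorem~\ref{thm:rankone}. The exponent $\eta$ in Theorem~\ref{thm:criterion} is not explicit, and we have not proved that $2-1/n$ is the exact exponent of $L_n$. It would also be useful to know whether a single long cascade with dark states can exceed linear scaling.

\begin{thebibliography}{99}
\bibitem{Giovannetti} V. Giovannetti, S. Lloyd, and L. Maccone, Nat. Photonics \textbf{5}, 222 (2011).
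\bibitem{Demkowicz} R. Demkowicz-Dobrza\'nski, M. Jarzyna, and J. Ko{\l}ody\'nski, Prog. Opt. \textbf{60}, 345 (2015).
\bibitem{Caves} C. M. Caves, Phys. Rev. D \textbf{23}, 1693 (1981).
\bibitem{Holland} M. J. Holland and K. Burnett, Phys. Rev. Lett. \textbf{71}, 1355 (1993).
\bibitem{Paulisch} V. Paulisch, M. Perarnau-Llobet, A. Gonz\'alez-Tudela, and J. I. Cirac, Phys. Rev. A \textbf{99}, 043807 (2019).
\bibitem{AMAT} E. Abbasgholinejad, D. Malz, A. Asenjo-Garcia, and R. Trivedi, \emph{Theory of quantum-enhanced interferometry with general Markovian light sources}, arXiv:2504.05111.
\bibitem{WMT} L. H. Wolff, D. Malz, and R. Trivedi, \emph{Contractivity of time-dependent driven-dissipative systems}, arXiv:2602.16067.
\bibitem{DCS} R. Demkowicz-Dobrza\'nski, J. Czajkowski, and P. Sekatski, Phys. Rev. X \textbf{7}, 041009 (2017).
\bibitem{Zhou} S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. \textbf{9}, 78 (2018).
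\bibitem{Mattes} R. Mattes, I. Lesanovsky, and A. Cabot, \emph{Intermittency and metastable dark states as a resource for continuous sensing}, arXiv:2605.26923.
\bibitem{Braunstein} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{Lu} X.-M. Lu, X. Wang, and C. P. Sun, Phys. Rev. A \textbf{82}, 042103 (2010).
\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. \textbf{104}, 1 (1986).
\bibitem{Carollo} F. Carollo, J. P. Garrahan, I. Lesanovsky, and C. P\'erez-Espigares, Phys. Rev. A \textbf{98}, 010103(R) (2018).
\bibitem{Ticozzi} F. Ticozzi and L. Viola, IEEE Trans. Autom. Control \textbf{53}, 2048 (2008).
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, Berlin, 1998), Corollary 2.6.7.
\bibitem{Trefethen} L. N. Trefethen and M. Embree, \emph{Spectra and Pseudospectra} (Princeton University Press, 2005).
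\end{thebibliography}

\onecolumngrid
\appendix

\section{Decay of the information stored in the source}\label{app:flow}
In this appendix, we derive the identity on which both upper bounds rest. Throughout, $\norm{\cdot}$ is the operator or vector norm and $\norm{\cdot}_2$ is the Hilbert-Schmidt norm. Derivatives of absolutely continuous functions are taken almost everywhere. We write
\[
\cL(X)=KX+XK^\dagger+\sum_JJXJ^\dagger,\qquad K=-iH-\frac12\sum_JJ^\dagger J,
\]
where $J$ runs over all jump operators, including $L$. The propagator $U(t,s)$ of $K$ is invertible, and the Dyson series gives $\cE(t,s)(X)\succeq UXU^\dagger$ for $X\succeq0$. Hence $\cE$ preserves positive definiteness, and in the same way so does $\cE^\dagger$.

For $S=0$, the next lemma is the formula of Lu, Wang and Sun for the flow of Fisher information \cite{Lu}. We need it with an inhomogeneous term.

\begin{lemma}\label{lem:flow}
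Let $\dot\rho=\cL(\rho)$ with $\rho(0)\succ0$, and let $\dot Y=\cL(Y)+S$ with $Y(t)$ and $S(t)$ Hermitian. Define the Hermitian operator $F(t)$ by $Y=\{F,\rho\}/2$, and set $\cI=\Tr(\rho F^2)\geq0$. Then
\begin{equation}\label{eq:flow}
\dot\cI=2\Tr(FS)-\sum_J\norm{[F,J]\rho^{1/2}}_2^2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\rho(t)\succ0$, the operator $F$ is unique and absolutely continuous. Differentiating its definition and taking the trace against $F$ gives $\Tr(F\dot Y)=\Tr(\dot FY)+\Tr(F^2\dot\rho)$. As $\cI=\Tr(FY)$, it follows that
\[
\dot\cI=2\Tr(F\dot Y)-\Tr(F^2\dot\rho)=2\Tr(FS)-\Tr\big(\rho\big[\cL^\dagger(F^2)-F\cL^\dagger(F)-\cL^\dagger(F)F\big]\big).
\]
The Hamiltonian cancels in the square bracket, and expanding the remaining terms gives $\sum_J[F,J]^\dagger[F,J]$.
\end{proof}

\section{Quantum Fisher information of sources with a single emission path}\label{app:rankone}
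We prove Theorem~\ref{thm:rankone} in three steps. We bound one quadrature of the output, convert this into a bound on $\ev{G^2}$, and then include postselection. The first step controls a variance by a dissipation rate, in the spirit of the estimates for additive functionals of Markov processes in Ref.~\cite{KV}.

\subsection{Bound on the out-of-phase quadrature}
For a real function $\xi\in L^2[0,T]$, let $q(\xi)=\int_0^T\xi(t)q_t\,dt$. In vacuum, $\ev{q(\xi)^2}=\int\xi^2dt$.

\begin{proposition}\label{prop:quad}
Suppose that $\rank L(t)\leq1$, $\rho_0\succ0$, $E=I$, and that $\Tr(L(t)\rho(t))$ is real for all $t$. Then $\ev{q(\xi)^2}\leq9\int_0^T\xi^2dt$.
\end{proposition}
\begin{proof}
Let $S(t)=i\xi(t)(\rho L^\dagger-L\rho)$ and $Y(t)=\int_0^t\cE(t,s)(S(s))\,ds$. For $t>s$, Eq.~\eqref{eq:corr} gives
\[
\ev{{:}q_tq_s{:}}=2\re\big(C^{(g)}-C^{(\chi)}\big)=\Tr\big[i(L^\dagger-L)\,\cE(t,s)\big(i\rho(s)L^\dagger-iL\rho(s)\big)\big],
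\]
where each $L$ is evaluated at the time at which it acts. Adding the vacuum contribution,
\begin{equation}\label{eq:q2}
\ev{q(\xi)^2}=\int_0^T\big[\xi^2+4\xi\im\Tr(LY)\big]dt .
\end{equation}
Let $F$ and $\cI$ be as in Lemma~\ref{lem:flow}. Since $Y(0)=0$, we have $\cI(0)=0$.

At a fixed time, write $L=\ket{g}\bra{e}$, where $\ket{g}$ is a unit vector and $\ket{e}$ is an arbitrary vector. Define
\[
f=\bra{g}F\ket{g},\qquad\ket{u}=(F-f)\ket{g},\qquad\ket{v}=(F-f)\ket{e}.
\]
Then $f$ is real, $\ip{g}{u}=0$ and $[F,L]=\ket{u}\bra{e}-\ket{g}\bra{v}$. Consequently,
\[
\norm{[F,L]\rho^{1/2}}_2^2=\ell_1^2+\ell_2^2,\qquad\ell_1=\sqrt{\ip{u}{u}\bra{e}\rho\ket{e}},\qquad\ell_2=\sqrt{\bra{v}\rho\ket{v}} .
\]
Set $x=\im\bra{e}\rho\ket{u}$, $y=\im\bra{v}\rho\ket{g}$ and $r=\bra{g}\rho\ket{g}$. Orthogonality of $\ket{u}$ and $\ket{g}$ implies $\bra{u}\rho\ket{u}\leq(1-r)\ip{u}{u}$. The Cauchy-Schwarz inequality then gives
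\begin{equation}\label{eq:xy}
|x|\leq\sqrt{1-r}\,\ell_1,\qquad|y|\leq\sqrt r\,\ell_2 .
\end{equation}
By assumption, $f\bra{e}\rho\ket{g}=f\Tr(L\rho)$ is real. Therefore,
\[
2\im\Tr(LY)=\im\bra{e}(F\rho+\rho F)\ket{g}=x+y,\qquad\Tr(FS)=2\xi\im\bra{e}\rho F\ket{g}=2\xi x .
\]
We integrate Eq.~\eqref{eq:flow} and drop the nonpositive terms from the operators $J_\nu$. This yields
\[
0\leq\cI(T)\leq\int_0^T\big(4\xi x-\ell_1^2-\ell_2^2\big)dt .
\]
Adding one half of this nonnegative integral to Eq.~\eqref{eq:q2}, we obtain
\[
\ev{q(\xi)^2}\leq\int_0^T\Big[\xi^2+\Big(4\xi x-\frac{\ell_1^2}{2}\Big)+\Big(2\xi y-\frac{\ell_2^2}{2}\Big)\Big]dt\leq\int_0^T\xi^2\big[1+8(1-r)+2r\big]dt .
\]
The last step uses Eq.~\eqref{eq:xy} and maximizes over $\ell_1$ and $\ell_2$. The final bracket is at most $9$.
\end{proof}

\subsection{Bound on the interferometer generator}
\begin{proposition}\label{prop:G}
If $\rank L(t)\leq1$, $\rho_0\succ0$ and $E=I$, then $\Q\leq17\bar N$.
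\end{proposition}
\begin{proof}
Replacing $L(t)$ by $e^{-i\theta(t)}L(t)$ changes neither $\cL$, nor $\Q$, nor $\bar N$. We may thus assume that $\Tr(L\rho)$ is real. Let $\{\xi_k\}$ be a real orthonormal basis of $L^2[0,T]$. Define $a_k=\int\xi_ka_tdt$ and $q_k=q(\xi_k)$, and use the same modes in port $B$. Since $a_k^\dagger=a_k-iq_k$,
\[
G_m:=i\sum_{k\leq m}(a_k^\dagger b_k-b_k^\dagger a_k)=\sum_{k\leq m}\big(q_k^Ab_k-q_k^Ba_k\big).
\]
The $q_k$ commute, so the matrix $\Gamma_{kl}=\ev{q_kq_l}$ is real and symmetric. By Proposition~\ref{prop:quad}, $0\preceq\Gamma\preceq9I$. The matrix $\ev{a_k^\dagger a_l}$ is positive semidefinite and has trace at most $\bar N$. If $\ket{\Omega}$ purifies the output of one source, then
\[
\Big\Vert\sum_{k\leq m}q_k\ket{\Omega}\otimes a_k\ket{\Omega}\Big\Vert^2=\sum_{k,l\leq m}\Gamma_{kl}\ev{a_k^\dagger a_l}\leq9\bar N .
\]
The second half of $G_m$ obeys the same bound, so the triangle inequality gives $\ev{G_m^2}\leq36\bar N$. On the other hand, normal ordering gives
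\[
\ev{G_m^2}=2\sum_{k,l\leq m}\Big(|\ev{a_k^\dagger a_l}|^2-|\ev{a_ka_l}|^2\Big)+2\sum_{k\leq m}\ev{a_k^\dagger a_k}.
\]
The correlators are bounded functions, so by Parseval's identity this converges to $2(\Q+\bar N)$ as $m\to\infty$.
\end{proof}

\subsection{Including postselection}
\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
By Eq.~\eqref{eq:corr}, $\Q$ and $\bar N$ are continuous in $\rho_0$ and $E$ wherever $p>0$. It therefore suffices to prove $\Q\leq17\bar N$ for $\rho_0\succ0$ and $E\succ0$. In this case $\cP(t)\succ0$, and we can apply the time-dependent quantum Doob transform \cite{Carollo}. With $W(t)=\cP(t)^{1/2}$, define
\[
\tilde\rho=W\rho W/p,\qquad\tilde J=WJW^{-1},\qquad\tilde K=\dot WW^{-1}+WKW^{-1}.
\]
Because $\dot\cP=-\cL^\dagger(\cP)$,
\[
\tilde K+\tilde K^\dagger+\sum_J\tilde J^\dagger\tilde J=W^{-1}\big[\dot\cP+\cL^\dagger(\cP)\big]W^{-1}=0 .
\]
Hence $\tilde K$ and the $\tilde J$ define a Lindbladian. Its evolution channel satisfies $\tilde\cE(t,s)(W(s)XW(s))=W(t)\,\cE(t,s)(X)\,W(t)$, and $\tilde\rho(t)$ is a positive definite state that evolves under it. It follows that
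\[
\tilde\cE(t,s)\big(\tilde L(s)\tilde\rho(s)\big)=\tfrac1p\,W(t)\,\cE(t,s)\big(L(s)\rho(s)\big)\,W(t).
\]
Taking the trace against $\tilde L^\dagger(t)$ and $\tilde L(t)$ reproduces the two correlators in Eq.~\eqref{eq:corr}. The postselected source thus has the same $\Q$ and $\bar N$ as a source with jump operator $\tilde L(t)$ and no postselection. Since $\rank\tilde L=\rank L$, Proposition~\ref{prop:G} gives $\Q\leq17\bar N$. Equation~\eqref{eq:QFI} then gives $\QFI\leq144\bar N$.

For the last claim, let $\hat n$ be the number of photons in the port. Without postselection, $\ev{2^{\hat n}}=\Tr X(T)$, where $\dot X=\cL(X)+LXL^\dagger$ and $X(0)=\rho_0$. As $\frac{d}{dt}\Tr X\leq\gamma\Tr X$, this expectation is at most $e^{\gamma T}$. In the postselected state it is at most $e^{\gamma T}/p$, and Jensen's inequality gives $2^{\bar N}\leq e^{\gamma T}/p$.
\end{proof}

\section{Criterion for Heisenberg scaling}\label{app:criterion}
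From now on, $L\neq0$ is constant and is the only jump operator. The operator $E\otimes E$ acts on the sources and commutes with $G^2$. Postselection therefore increases $\ev{G^2}$ by at most a factor $p^{-2}$, and
\begin{equation}\label{eq:uncond}
\QFI\leq8p_0^{-2}\big(\Q_{E=I}+\norm{L}^2T\big).
\end{equation}
Since $\Q_{E=I}\leq\norm{L}^4T^2$, we always have $\QFI^*(T)=O(T^2)$.

\subsection{Condition (H) is sufficient}\label{app:sufficient}
We first turn each subspace in (H) into a source with a stationary mean field.

\begin{lemma}\label{lem:branch}
Let $LV\subseteq V$, let $\Lambda\subset\mathbb{C}$ be a real line through the origin, and suppose that $\bra{v}L\ket{v}\notin\Lambda$ for some $\ket{v}\in V$. Then $V$ contains an $L$-invariant subspace $V'$ of dimension at most two, and there is a Hamiltonian $H'$ on $V'$, such that $-i[H',\cdot]+\mathcal{D}_{L|_{V'}}$ relaxes exponentially to a unique state $\tau$ with $\Tr(L\tau)\notin\Lambda$.
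\end{lemma}
\begin{proof}
After multiplying $L$ by a phase, $\Lambda=\mathbb{R}$ and $L|_V$ is not Hermitian. If $L|_V$ has a nonreal eigenvalue, we take $V'$ to be spanned by a corresponding eigenvector. Otherwise, $L|_V$ has either a Jordan chain of length two or two nonorthogonal eigenvectors with distinct eigenvalues. Let $V'$ be their span. In a suitable orthonormal basis,
\[
L|_{V'}=\lambda+M,\qquad M=c\ket{0}\bra{1}+d\ket{1}\bra{1},\qquad\lambda,d\in\mathbb{R},\quad c\neq0 .
\]
The dissipators of $L|_{V'}$ and $M$ differ by a Hamiltonian term. We can thus choose $H'$ so that the generator is $-i[h,\cdot]+\mathcal{D}_M$, with $h=\omega\ket{1}\bra{0}+\text{h.c.}$

For $\omega=0$, the population of $\ket{1}$ decays at rate $|c|^2$, and the coherence is damped at rate $(|c|^2+d^2)/2$. The state $\ket{0}\bra{0}$ is then exponentially attracting. Uniqueness and exponential relaxation persist for small $\omega$. To first order, $\bra{1}\tau\ket{0}=-2i\omega/(|c|^2+d^2)$ and $\bra{1}\tau\ket{1}=0$, so
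\[
\Tr(L\tau)=\lambda-\frac{2ic\,\omega}{|c|^2+d^2}+O(|\omega|^2).
\]
This is nonreal when $c\omega$ is real, nonzero and small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(a)]
Apply Lemma~\ref{lem:branch} to $V_1$ with $\Lambda=\mathbb{R}\bra{v_2}L\ket{v_2}$, and call the resulting mean field $\alpha_1$. Then apply it to $V_2$ with $\Lambda=\mathbb{R}\alpha_1$. We obtain orthogonal invariant subspaces $V_j'$, Hamiltonians $H_j'$ and stationary states $\tau_j$ whose mean fields $\alpha_j=\Tr(L\tau_j)$ satisfy $\im(\alpha_1^*\alpha_2)\neq0$.

Let $\Pi$ project onto $V_1'\oplus V_2'$. We cancel leakage from this space with the standard compensating Hamiltonian \cite{Ticozzi,WMT},
\[
H=H_1'\oplus H_2'+\frac i2\big[(I-\Pi)L^\dagger L\Pi-\Pi L^\dagger L(I-\Pi)\big].
\]
Then $(I-\Pi)K\Pi=0$. Moreover, $L^\dagger L$ has no matrix elements between $V_1'$ and $V_2'$, because $LV_1'\perp LV_2'$. Each $V_j'$ is thus invariant under both $K$ and $L$, and carries the dynamics of Lemma~\ref{lem:branch}.

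Let $\ket{\phi_j}\in V_j'$ be an eigenvector of $\tau_j$ with eigenvalue $w_j\geq1/2$. Let $\ket{\Psi_j}$ be the joint state of source and field at time $T$, starting from $\ket{\phi_j}$. By exponential relaxation, the mean field in $\ket{\Psi_j}$ is $\alpha_j+O(e^{-\lambda t})$ for some $\lambda>0$. For $t\geq s$, the correlators $C^{(g)}$ and $C^{(\chi)}$ equal $|\alpha_j|^2$ and $\alpha_j^2$ up to errors $O(e^{-\lambda(t-s)}+e^{-\lambda s})$. Set $m_{jk}=-2\im(\alpha_j^*\alpha_k)$. In the state $\ket{\Psi_j}\otimes\ket{\Psi_k}$ we then have $\ev{G}=m_{jk}T+O(1)$ and, by Eq.~\eqref{eq:G2}, $\ev{G^2}=m_{jk}^2T^2+O(T)$.

Define the field vectors $\ket{\psi_j}=\ip{\phi_j}{\Psi_j}$, which satisfy $\norm{\psi_j}^2\to w_j$. Projections on the sources commute with $G$, so
\begin{equation}\label{eq:lln}
\big\Vert(G/T-m_{jk})\ket{\psi_j}\otimes\ket{\psi_k}\big\Vert\to0\qquad(T\to\infty).
\end{equation}
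Since $m_{12}=-m_{21}\neq0$ and $G$ is Hermitian, the vectors $\ket{\psi_1}\otimes\ket{\psi_2}$ and $\ket{\psi_2}\otimes\ket{\psi_1}$ become orthogonal. Hence $\ip{\psi_1}{\psi_2}\to0$.

We take $(\ket{\phi_1}+\ket{\phi_2})/\sqrt2$ as both the initial and the final state. The unnormalized emitted state is $\ket{\psi}=(\ket{\psi_1}+\ket{\psi_2})/2$, and $p\to(w_1+w_2)/4\geq1/4>p_0$. Using Eq.~\eqref{eq:lln} and $m_{11}=m_{22}=0$,
\[
\frac{\QFI}{T^2}=\frac{4\norm{G\ket{\psi}\otimes\ket{\psi}}^2}{p^2T^2}\to\frac{8m_{12}^2w_1w_2}{(w_1+w_2)^2}>0 .\qedhere
\]
\end{proof}

The same calculation explains why Theorem~\ref{thm:rankone} needs identical inputs. Take a driven two-level system with $\alpha_1\neq0$ together with a dark state, for which $\alpha_2=0$, and multiply the field in port $B$ by $i$. Equation~\eqref{eq:lln} then holds with $m_{11}=-2|\alpha_1|^2$ and all other $m_{jk}=0$. Both eigenvalues have nonvanishing weight, so the variance of $G$ is of order $T^2$.

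\subsection{Condition (H) is necessary}\label{app:necessary}
We begin with a statement about matrices. It says that, when (H) fails, any two memories that are not being erased produce collinear mean fields. Let $\mathcal{K}$ be the set of tuples $(R,F_1,F_2,Z_1,Z_2)$ of Hermitian $D\times D$ matrices with
\[
R\succeq0,\qquad\Tr R^2=1,\qquad\norm{F_j}\leq1,\qquad\norm{Z_j}\leq1,\qquad\tfrac12\{F_j,R^2\}=RZ_jR .
\]
This set is compact and semialgebraic. On it, define
\[
z_j=\Tr(LRZ_jR),\qquad\Delta=\sum_{j=1,2}\sum_{k=0}^{D-1}\norm{[F_j,L]L^kR}_2^2 .
\]

\begin{lemma}\label{lem:static}
If $L$ does not satisfy (H), there are $0<\eta\leq1/D$ and $C_1$ such that $|\im(z_1^*z_2)|\leq C_1\Delta^\eta$ on $\mathcal{K}$.
\end{lemma}
\begin{proof}
We use the {\L}ojasiewicz inequality \cite{BCR}: if $f$ and $g$ are continuous semialgebraic functions on a compact semialgebraic set, and $g$ vanishes wherever $f$ does, then $|g|\leq C|f|^\eta$ for some $C,\eta>0$. Since $f$ is bounded, $\eta$ can be decreased at will. It therefore suffices to show that $\Delta=0$ implies $\im(z_1^*z_2)=0$.

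Suppose that $\Delta=0$, and let $V=\sum_{k<D}L^k\ran R$. By the Cayley-Hamilton theorem, $V$ is $L$-invariant, and $[F_j,L]$ vanishes on $V$. Multiply the relation $\{F_j,R^2\}=2RZ_jR$ from the left by the projector onto $\ker R$. This shows that $F_j$ preserves $\ran R$. For $\ket{v}\in\ran R$, induction gives $F_jL^k\ket{v}=L^kF_j\ket{v}$, so $F_j$ preserves $V$. We now restrict all operators to $V$. There, $F_j$ is Hermitian and commutes with $L$. Its eigenspaces are therefore mutually orthogonal and $L$-invariant, and $z_j=\Tr(F_jLR^2)$. There are two cases.

\emph{First}, suppose that for each $j$, the operator $L$ is nonzero on at most one eigenspace of $F_j$. Then $F_jL=f_jL$ with real $f_j$. Both $z_j=f_j\Tr(LR^2)$ are real multiples of the same number.

\emph{Second}, suppose that $L$ is nonzero on two eigenspaces of some $F_j$. Then $V=V_1\oplus V_2$, where $V_1\perp V_2$ are invariant and $L$ is nonzero on both. Each $V_i$ contains a unit vector with $\bra{v}L\ket{v}\neq0$. Since (H) fails, all expectation values of $L$ in $V_1$ and in $V_2$ lie on one line $e^{i\theta}\mathbb{R}$. Thus $e^{-i\theta}L$ is Hermitian on $V$, and both $z_j=\Tr(LRZ_jR)$ lie on that line.
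\end{proof}

Lemma~\ref{lem:flow} controls only the terms with $k=0$ in $\Delta$. The next lemma supplies the others. It does so without any assumption on the size or smoothness of $H(t)$.

\begin{lemma}\label{lem:det}
Let $\sigma(t)=\cE(t,s)(I/D)$, $R=\sigma^{1/2}$ and $\hat L=R^{-1}LR$. Then $\int_s^T\norm{\hat L}_2^2\,dt\leq(T-s)\norm{L}_2^2$.
\end{lemma}
\begin{proof}
We have $\frac{d}{dt}\ln\det\sigma=\Tr(\sigma^{-1}\dot\sigma)=\norm{\hat L}_2^2-\norm{L}_2^2$. The state $I/D$ has the largest determinant among all states, so the integral of the left side is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(b)]
By Eq.~\eqref{eq:uncond}, it suffices to bound $\Q$ for $E=I$. Fix $s$ and decompose
\[
L\rho(s)=D\norm{L}\,\big(Y_1(s)+iY_2(s)\big)
\]
with $Y_j(s)$ Hermitian, so that $\norm{Y_j(s)}\leq1/D$. For $t\geq s$, let $Y_j(t)=\cE(t,s)(Y_j(s))$ and $z_j=\Tr(LY_j(t))$. Then $C^{(\chi)}=D\norm{L}(z_1+iz_2)$ and $C^{(g)}=D\norm{L}(z_1^*+iz_2^*)$, which gives
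\begin{equation}\label{eq:area}
|C^{(g)}(t,s)|^2-|C^{(\chi)}(t,s)|^2=4D^2\norm{L}^2\im(z_1^*z_2).
\end{equation}

Let $\sigma$, $R$ and $\hat L$ be as in Lemma~\ref{lem:det}. Positivity of $\cE$ gives $-\sigma\preceq Y_j\preceq\sigma$, so $Y_j=RZ_jR$ with $\norm{Z_j}\leq1$. The solution of $Y_j=\{F_j,\sigma\}/2$ is $F_j=2\int_0^\infty e^{-u\sigma}Y_je^{-u\sigma}du$, and the same operator inequalities give $\norm{F_j}\leq1$. Hence $(R,F_1,F_2,Z_1,Z_2)\in\mathcal{K}$ at all times.

Set $\ell=\sum_j\norm{[F_j,L]R}_2^2$. Lemma~\ref{lem:flow}, with $S=0$ and $\Tr(\sigma F_j^2)\leq1$, gives $\int_s^T\ell\,dt\leq2$. Since $L^kR=R\hat L^k$,
\[
\Delta\leq D\,\ell\,\big(1+\norm{\hat L}_2^2\big)^{D-1}.
\]
The choice $\eta\leq1/D$ ensures that $\eta(D-1)\leq1-\eta$. Lemma~\ref{lem:static}, H\"older's inequality and Lemma~\ref{lem:det} now give
\[
\int_s^T|\im(z_1^*z_2)|\,dt\leq C_1D^\eta\int_s^T\ell^\eta\big(1+\norm{\hat L}_2^2\big)^{1-\eta}dt\leq C_1(2D)^\eta\big[(1+\norm{L}_2^2)\,T\big]^{1-\eta}.
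\]
We insert this into Eq.~\eqref{eq:area} and integrate over $s$. The region $t<s$ contributes equally, so $\Q=O(T^{2-\eta})$, with a constant that depends only on $L$.
\end{proof}

\subsection{Lowering operators}
\begin{proof}[Proof of Corollary~\ref{cor:nil}]
The space $\mathcal{W}=\ker L\cap\ran L$ has dimension $\rank L-\rank L^2$. If (H) holds, $L$ is nonzero and nilpotent on each $V_j$. The range of the last nonzero power of $L|_{V_j}$ lies in $\mathcal{W}\cap V_j$, and so $\dim\mathcal{W}\geq2$.

Conversely, suppose that $\dim\mathcal{W}\geq2$. Each vector in $\mathcal{W}$ has a unique preimage under $L$ that is orthogonal to $\ker L$. The singular value decomposition of this preimage map gives orthonormal vectors $\ket{g_1},\ket{g_2}\in\mathcal{W}$ and orthonormal vectors $\ket{e_1},\ket{e_2}\perp\ker L$, with $L\ket{e_j}=\sqrt{\gamma_j}\ket{g_j}$ and $\gamma_j>0$. The subspaces $V_j=\spn\{\ket{g_j},\ket{e_j}\}$ are orthogonal and invariant. Condition (H) holds with $\ket{v_1}\propto\ket{g_1}+\ket{e_1}$ and $\ket{v_2}\propto\ket{g_2}+i\ket{e_2}$.
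\end{proof}

\section{Sources with intermediate scaling}\label{app:intermediate}
We first show that two orthogonal approximate eigenvectors of $L$ can be made long-lived under the same Hamiltonian. We write $\ket{\alpha}$ for the coherent state with constant amplitude $\alpha$ on $[0,T]$.

\begin{lemma}\label{lem:pseudo}
Let $\ket{c_1}\perp\ket{c_2}$ be unit vectors with $\norm{(L-\alpha_j)\ket{c_j}}\leq\delta$, where $|\alpha_j|\leq2$ and $|\alpha_1-\alpha_2|\geq1/2$. For sufficiently small $\delta$, there is a constant Hamiltonian such that the joint state $\ket{\Psi_j}$ at time $T$, starting from $\ket{c_j}$, satisfies
\[
\big\Vert\ket{\Psi_j}-\ket{c_j}\otimes\ket{\alpha_j}\big\Vert^2\leq C(\delta+\delta^2T),\qquad j=1,2 .
\]
The constant $C$ depends only on $L$.
\end{lemma}
\begin{proof}
The joint state obtained from $\ket{\phi}$ has components $e^{K(T-t_k)}L\cdots Le^{Kt_1}\ket{\phi}$ for emissions at times $t_1<\dots<t_k$. Projecting the field on $\ket{\alpha_j}$ and summing the Dyson series gives $e^{TA_j}\ket{\phi}$, where
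\[
A_j=-iH-B_j,\qquad B_j=\tfrac12L^\dagger L-\alpha_j^*L+\tfrac12|\alpha_j|^2 .
\]
Since $A_j+A_j^\dagger=-(L-\alpha_j)^\dagger(L-\alpha_j)\preceq0$, the operators $e^{tA_j}$ are contractions. We construct $H$ and vectors $\ket{d_j}=\ket{c_j}+O(\delta)$ such that $A_j\ket{d_j}=O(\delta^2)$.

Take $\ket{d_1}=\ket{c_1}+\beta\ket{c_2}$ and $\ket{d_2}=\ket{c_2}$, with $\beta=O(\delta)$ to be chosen. Then $\ket{r_j}=(L-\alpha_j)\ket{d_j}=O(\delta)$. Consider the Hermitian $2\times2$ matrix $M_{kj}=\bra{d_k}(B_j+B_k^\dagger)\ket{d_j}$. Expanding it gives
\[
M_{kj}=\Big(\alpha_k^*\alpha_j-\frac{|\alpha_j|^2+|\alpha_k|^2}{2}\Big)\ip{d_k}{d_j}+(\alpha_k-\alpha_j)^*\ip{d_k}{r_j}+(\alpha_j-\alpha_k)\ip{r_k}{d_j}+\ip{r_k}{r_j}.
\]
The diagonal entries are $O(\delta^2)$. The off-diagonal entry is $M_{21}=\zeta\beta+m+O(\delta^2)$, where $m=O(\delta)$ does not depend on $\beta$ and
\[
\zeta=\alpha_2^*\alpha_1-\frac{|\alpha_1|^2+|\alpha_2|^2}{2}+|\alpha_1-\alpha_2|^2,\qquad\re\zeta=\frac{|\alpha_1-\alpha_2|^2}{2}\geq\frac18 .
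\]
Choosing $\beta=-m/\zeta$ makes $M=O(\delta^2)$.

Now consider the linear map $\ket{d_j}\mapsto B_j\ket{d_j}$ on $\spn\{\ket{c_1},\ket{c_2}\}$. In the nearly orthonormal basis $\ket{d_j}$, the Hermitian part of its compression to this span has matrix elements $M_{kj}/2$. Subtracting that Hermitian part changes the map by $O(\delta^2)$. The resulting map has an anti-Hermitian compression, and so it extends to an anti-Hermitian operator on $\mathbb{C}^D$, which we call $-iH$. Then $A_j\ket{d_j}=O(\delta^2)$.

By contractivity, $\norm{e^{TA_j}\ket{d_j}-\ket{d_j}}\leq T\norm{A_j\ket{d_j}}=O(\delta^2T)$. The overlap of $\ket{\Psi_j}$ with $\ket{c_j}\otimes\ket{\alpha_j}$ is therefore $\bra{c_j}e^{TA_j}\ket{c_j}=1+O(\delta+\delta^2T)$. Both vectors are normalized, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intermediate}]
By Eq.~\eqref{eq:Ln}, $L_n$ has two Jordan blocks, with eigenvalues $0$ and $1$. Its invariant subspaces are the spaces $\spn\{\ket{x_k}:k<i\}\oplus\spn\{\ket{y_k}:k<j\}$. Two nonzero orthogonal ones cannot share $\ket{x_0}$ or $\ket{y_0}$. One of them is thus spanned by vectors $\ket{x_k}$ only, and the other contains $\ket{y_0}$. Since $\ip{x_1}{y_0}=1$, the first must be $\spn\{\ket{x_0}\}$, on which $L_n$ vanishes. Hence (H) fails, and Theorem~\ref{thm:criterion}(b) gives the upper bound.

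For the lower bound, set $\mu=i\varepsilon$ with small $\varepsilon>0$, and take the usual approximate eigenvectors of a Jordan block \cite{Trefethen},
\[
\ket{\tilde c_1}=\sum_{k<n}\mu^k\ket{x_k},\qquad\ket{\tilde c_2}=\sum_{k<n}(\mu^*)^k\ket{y_k}.
\]
They satisfy $(L_n-\mu)\ket{\tilde c_1}=-\mu^n\ket{x_{n-1}}$ and $(L_n-1-\mu^*)\ket{\tilde c_2}=-(\mu^*)^n\ket{y_{n-1}}$. The only nonzero overlaps between the two chains are $\ip{x_1}{y_0}=1$ and $\ip{x_0}{y_1}=-1$, so $\ip{\tilde c_1}{\tilde c_2}=\mu^*-\mu^*=0$. After normalization, Lemma~\ref{lem:pseudo} applies with $\alpha_1=i\varepsilon$, $\alpha_2=1-i\varepsilon$ and $\delta=2\varepsilon^n$.

Choose $\varepsilon$ so that $\delta^2T=\kappa$, where $\kappa$ is a small constant. Take $(\ket{c_1}+\ket{c_2})/\sqrt2$ as both the initial and the final state. The unnormalized emitted state is then
\[
\ket{\psi}=\tfrac12\big(\ket{\alpha_1}+\ket{\alpha_2}\big)+O\big(\sqrt{\kappa+\delta}\big).
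\]
Since $\ip{\alpha_1}{\alpha_2}\to0$, we can fix $\kappa$ so that, for all large $T$, both $p=\norm{\psi}^2\geq1/4$ and $|\ip{\alpha_1}{\psi}\ip{\alpha_2}{\psi}|\geq1/5$.

In the state $\ket{\alpha_1}\otimes\ket{\alpha_2}$, the generator $G$ has mean $-2\im(\alpha_1^*\alpha_2)T=2\varepsilon T$ and variance $(|\alpha_1|^2+|\alpha_2|^2)T$. Let $\Theta$ be the spectral projector of $G$ onto $[\varepsilon T,\infty)$. For $n\geq2$ we have $\varepsilon^2T\to\infty$, so Chebyshev's inequality gives $\norm{(I-\Theta)\ket{\alpha_1}\otimes\ket{\alpha_2}}\to0$. It follows that $\norm{\Theta\ket{\psi}\otimes\ket{\psi}}\geq1/5-o(1)\geq1/6$ for large $T$. The emitted state is pure and $p\leq1$, so
\[
\QFI\geq4\norm{G\ket{\psi}\otimes\ket{\psi}}^2\geq\frac{\varepsilon^2T^2}{9}=\frac19\Big(\frac\kappa4\Big)^{1/n}T^{2-1/n}.\qedhere
\]
\end{proof}

\end{document}
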